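\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nstar}{\N^{*}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Owings's sumset question for linear forms of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for all $a_1,\dots,a_k\in\N$ and every $2$-coloring of $\N$ there is an infinite $B\subseteq\N$ for which
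\[
(a_1+\dots+a_k)B\ \cup\ \{a_1x_1+\dots+a_kx_k:x_i\in B,\ x_1<\dots<x_k\}
\]
is monochromatic. The case $k=2$ is a recent theorem of Huang, Lian, Shao, Xiao, Xu and Zhang. We then consider several forms with the same coefficient sum $s$ simultaneously. It is necessary that they have the same last coefficient. We show that this is sufficient under a non-resonance hypothesis, but not in general, and we obtain a complete classification for $s\le4$. For example, $3B\cup\{x+y+z:x,y,z\in B,\ x\le y<z\}$ can always be made monochromatic.
\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem, every finite coloring of $\N=\{1,2,\dots\}$ admits an infinite set $B$ all of whose sums of $s$ distinct elements have one color. The situation changes when summands may be repeated. This paper studies which repetitions can be allowed when there are two colors. We write $sB=\{sx:x\in B\}$ for the \emph{diagonal} of the $s$-fold sumset $B+\dots+B$.

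\subsection{Owings's question}

Owings \cite{Ow} asked in 1974 whether every $2$-coloring of $\N$ has a monochromatic set $B+B$ with $B$ infinite. Hindman \cite{Hin} showed that this fails for three colors, and that it holds for two colors if, for instance, one color class contains arbitrarily long intervals. Huang, Lian, Shao, Xiao, Xu and Zhang recently settled the question, in the following weighted form.

\begin{thm}[{\cite[Theorem~1.6]{HLSXXZ}}]\label{known}
Let $m,\ell\in\N$. For every $2$-coloring of $\N$ there is an infinite $B\subseteq\N$ such that $(m+\ell)B\cup\{mx+\ell y:x,y\in B,\ x<y\}$ is monochromatic.
\end{thm}

They also observed that the corresponding statement for $B+B+B$ is false, because a coloring of Hindman separates the sums $2x+y$ from the sums $x+2y$, where $x<y$. Further negative results, for $B+mB$, are due to Li and Su \cite{LS}. We know of no earlier two-color theorem that combines the diagonal with sums of three or more distinct elements.

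\subsection{Sumsets in sets of positive density}

Kra, Moreira, Richter and Robertson \cite{KMRR1,KMRR2} proved that every set of positive upper Banach density has a translate containing all sums of at most $k$ distinct elements of some infinite set. Weighted ordered sums in such sets were studied by Kousek \cite{Kou} for two variables and by Hern\'andez \cite{Her} for any number of variables. In these results, all the forms give the same coefficient to the largest variable. Adding the diagonal destroys this feature, and positive density is then not enough; see \cite{KR}. We do not use these density theorems.

\subsection{Weighted forms of arbitrary length}

Our first result extends Theorem~\ref{known} to any number of variables.

\begin{thm}\label{main1}
Let $k\in\N$ and $a_1,\dots,a_k\in\N$. For every $2$-coloring of $\N$ there is an infinite $B\subseteq\N$ such that
\[
(a_1+\dots+a_k)B\ \cup\ \{a_1x_1+\dots+a_kx_k:x_i\in B,\ x_1<\dots<x_k\}
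\]
is monochromatic.
\end{thm}

For $k\ge2$ the number of colors cannot be increased (Proposition~\ref{three}). The proof does not use Theorem~\ref{known}.

\subsection{Several forms at once}

A \emph{composition} of $s$ is a tuple $\ba=(a_1,\dots,a_k)$ of positive integers with sum $s$. It is \emph{proper} if $k\ge2$. Put
\[
\ba(B)=\{a_1x_1+\dots+a_kx_k:x_i\in B,\ x_1<\dots<x_k\}.
\]
The $s$-fold sumset of $B$ is the union of the sets $\ba(B)$ over all compositions of $s$. For a nonempty family $\cF$ of proper compositions of $s$, let
\[
\cF[B]=sB\cup\bigcup_{\ba\in\cF}\ba(B).
\]
We call $\cF$ an \emph{Owings family} if every $2$-coloring of $\N$ has a monochromatic set $\cF[B]$ with $B$ infinite. Theorem~\ref{main1} says that every one-element family is an Owings family. The members of an Owings family must all have the same last entry (Proposition~\ref{last}), which suggests the following question.

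\begin{ques}\label{q}
Is every family of proper compositions of $s$ with a common last entry an Owings family?
\end{ques}

The answer depends on multiplicative coincidences among the coefficients.

\begin{defn}\label{res}
The \emph{tail sums} of $(a_1,\dots,a_k)$ are $b_j=a_j+\dots+a_k$, and its \emph{links} are the pairs $(b_{j+1},b_j)$, $1\le j<k$. A family $\cF$ is \emph{non-resonant} if, among the links $(u,v)$ of all its members, distinct pairs have distinct ratios $v/u$.
\end{defn}

\begin{thm}\label{main2}
Every non-resonant family of proper compositions of $s$ with a common last entry is an Owings family.
\end{thm}

In particular, the term $mx$ in Theorem~\ref{known} can often be replaced by an arbitrary sum of $m$ smaller elements.

\begin{cor}\label{cor1}
Let $m,\ell\in\N$ with $m<1+2\sqrt\ell$. For every $2$-coloring of $\N$ there is an infinite $B\subseteq\N$ such that
\[
(m+\ell)B\ \cup\ \{x_1+\dots+x_m+\ell y:x_i,y\in B,\ x_1\le\dots\le x_m<y\}
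\]
is monochromatic.
\end{cor}

The case $(m,\ell)=(2,1)$ shows that the three-fold version of Owings's question becomes true once the sums $x+2y$ with $x<y$ are omitted.

The smallest resonance occurs for $(2,1,1)$, whose links are $(1,2)$ and $(2,4)$. It already gives a negative answer to Question~\ref{q}.

\begin{thm}\label{main3}
If $\ba\ne(2,1,1)$ is a proper composition of $4$, then $\{(2,1,1),\ba\}$ is not an Owings family.
\end{thm}

Thus no second form can in general be added in Theorem~\ref{main1}, the non-resonance hypothesis cannot be dropped from Theorem~\ref{main2}, and the range of $m$ in Corollary~\ref{cor1} is optimal for $\ell=1$. The three theorems together give a classification for small $s$.

\begin{cor}\label{cor2}
For $s\le4$, a family of proper compositions of $s$ is an Owings family if and only if it has one member, or it is non-resonant and its members have a common last entry.
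\end{cor}

For $s\ge5$ we do not classify the resonant families with more than one member.

\subsection*{Organization of the paper}
Section~\ref{sec2} contains the tools common to both positive results. Theorem~\ref{main1} is proved in Section~\ref{sec3}, and Theorem~\ref{main2} and Corollary~\ref{cor1} in Section~\ref{sec4}. Section~\ref{sec5} contains the counterexamples and the proofs of Theorem~\ref{main3} and Corollary~\ref{cor2}.

\section{Preliminaries}\label{sec2}

Throughout Sections~\ref{sec2}--\ref{sec4}, $\cF$ is a nonempty family of proper compositions of $s$ with common last entry $\ell$, and
\[
\lambda=s/\ell>1,\qquad Q=s!.
\]
For $C\subseteq\Z$ and $u\in\N$, put $C/u=\{n\in\Z:un\in C\}$. A set $C\subseteq\Z$ is \emph{syndetic} if finitely many of its translates cover $\Z$. It is \emph{small} if $C\cap\N$ is not piecewise syndetic. Finite unions of small sets are small. If $C$ is small and $r>0$ is rational, then $\{x\in\N:rx\in C\}$ is small.

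A \emph{system} $(X,T)$ is a compact metric space with a homeomorphism. We write $N(x,O)=\{n\in\Z:T^nx\in O\}$. A point is \emph{minimal} if its orbit closure is minimal.

\subsection{Ultrafilters}

We refer to \cite{HS} for this subsection. Let $\Nstar$ be the set of nonprincipal ultrafilters on $\N$, regarded also as ultrafilters on $\Z$. For $p\in\Nstar$ and $C\subseteq\Z$, define
\[
pC=\{n\in\Z:C-n\in p\}.
\]
The map $C\mapsto pC$ commutes with Boolean operations and translations. Addition is defined by declaring $C\in p+q$ if $qC\in p$. Let $D_up$ be the image of $p$ under $n\mapsto un$. Each $D_u$ is a homomorphism, and
\begin{equation}\label{rules}
(p+q)C=p(qC),\qquad p(C/u)=\bigl((D_up)C\bigr)/u.
\end{equation}
In a system we put $px=p\text{-}\lim_nT^nx$. This action satisfies $(p+q)x=p(qx)$ and commutes with continuous equivariant maps. In the shift $\{0,1\}^\Z$ we have $p1_C=1_{pC}$.

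We use the following standard properties of the minimal idempotents of $\beta\N$.
\begin{itemize}
\item[(U1)] A set $C$ is small if and only if $eC=\emptyset$ for every minimal idempotent $e$. The set $C\cap\N$ contains arbitrarily long intervals if and only if $eC=\Z$ for some minimal idempotent $e$.
\item[(U2)] If $e$ is a minimal idempotent, then $ex$ is a minimal point for every point $x$ of a system, and $ex=x$ if the system is distal. In particular, $eC$ is either empty or syndetic.
\item[(U3)] Each $D_u$ permutes the minimal idempotents.
\end{itemize}

For a composition $\ba$, put $\ba(p)=D_{a_1}p+\dots+D_{a_k}p$. Then $t\in\ba(p)C$ means that for $p$-almost all $x_1$, for $p$-almost all $x_2,\dots$, for $p$-almost all $x_k$, we have $t+a_1x_1+\dots+a_kx_k\in C$.

The next reduction is the one used in \cite{HLSXXZ}; see also \cite[Remark~6.2]{KR}. Colors are indexed by $\gamma\in\Z/2\Z$.

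\begin{lemma}\label{rescale}
If $\cF$ is not an Owings family, there is a partition $\Z=A_0\sqcup A_1$ such that neither $A_0$ nor $A_1$ contains a translate of $\cF[B]$ for an infinite $B\subseteq\N$. Any such partition satisfies
\begin{equation}\tag{H}\label{H}
(D_sp)A_\gamma\cap\bigcap_{\ba\in\cF}\ba(p)A_\gamma=\emptyset\qquad(p\in\Nstar,\ \gamma\in\Z/2\Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be a $2$-coloring with no monochromatic $\cF[B]$. Put each $n\ge1$ in $A_{\chi(sn)}$, and all other integers in $A_0$. Suppose $t+\cF[B]\subseteq A_\gamma$. After deleting finitely many elements of $B$, we may assume $B'=sB+t\subseteq\N$. Then $\cF[B']=s(t+\cF[B])$ is monochromatic for $\chi$, a contradiction.

Suppose now that $t$ belongs to the set in \eqref{H}. For $\ba\in\cF\cup\{(s)\}$ of length $k$ and $0\le j\le k$, call $(x_1,\dots,x_j)$ \emph{$\ba$-good} if $t+\sum a_ix_i\in A_\gamma$ for $p$-almost all $x_{j+1},\dots$, for $p$-almost all $x_k$. The empty tuple is $\ba$-good, and an $\ba$-good tuple with $j<k$ has $p$-almost all of its one-term extensions $\ba$-good. We can therefore choose $B$, one element at a time, so that for each $\ba$ all its increasing tuples of length at most $k$ are $\ba$-good. Then $t+\cF[B]\subseteq A_\gamma$, a contradiction.
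\end{proof}

\subsection{Nilsystems}

A \emph{$d$-step nilsystem} is a translation $Ty=\tau y$ of $Y=G/\Gamma$, where $G$ is a $d$-step nilpotent Lie group, $\Gamma$ is discrete and cocompact, and $\tau\in G$. Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. We need the following facts; see \cite[Chapters~10 and~11]{HK} and \cite{Lei}.
\begin{itemize}
\item[(N1)] Nilsystems are distal. The orbit closure of $y$ is a minimal nilsystem of the form $Hy$, where $H$ is a closed subgroup of $G$ containing $\tau$.
\item[(N2)] In a minimal nilsystem we may, and do, assume that $G$ is generated by $\tau$ and the identity component. For $j\ge2$, the group $G_j$ is then closed and connected, and $G_j\Gamma$ is closed. If $d\ge2$, the quotient of $Y$ by the central subgroup $G_d$ is a minimal $(d-1)$-step nilsystem.
\item[(N3)] A minimal nilsystem embeds in a nilsystem whose group is connected and simply connected \cite[\S1.11]{Lei}. In such a group every element has roots of all orders.
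\end{itemize}

\begin{lemma}\label{perturb}
Let $Y=G/\Gamma$ be a minimal $d$-step nilsystem with $d\ge2$, let $y\in Y$, and let $g\in G_d$. There is $q\in\Nstar$ such that
\[
\ba(q)y=g^{a_1^d+\dots+a_k^d}\,y
\]
for every composition $\ba$ of $s$, including $(s)$.
\end{lemma}

\begin{proof}
By (N1), the orbit closure of $\mathbf y=(y,\dots,y)\in Y^s$ under $\tau^*=(\tau,\tau^2,\dots,\tau^s)$ is $H\mathbf y$ for a closed subgroup $H\le G^s$ containing $\tau^*$. Let $\rho:G\to Z=G/G_2\Gamma$ be the quotient homomorphism. By minimality, $\rho(\tau)$ generates a dense subgroup of $Z$. Hence $\rho\times\dots\times\rho$ maps $H$ onto $\{(z,2z,\dots,sz):z\in Z\}$.

Let $G'$ be the set of $g'\in G$ for which some $h\in H$ satisfies $h_j\in (g')^jG_2$ for all $j\le s$. This is a subgroup containing $\tau$. A surjective homomorphism of second countable Lie groups has surjective differential, and the kernel of $d\rho$ is the Lie algebra of $G_2$. So for every $X$ in the Lie algebra of $G$, the Lie algebra of $H$ contains an element congruent to $(X,2X,\dots,sX)$ modulo the Lie algebra of $G_2^s$. Thus $\exp X\in G'$, and $G'=G$ by (N2).

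The iterated commutator $[g_1,\dots,g_d]\in G_d$ is multiplicative in each variable and depends only on the cosets $g_iG_2$. Taking iterated commutators in $H$, we find that $H$ contains $([g_1,\dots,g_d]^{j^d})_{j\le s}$ for all $g_1,\dots,g_d\in G$. These commutators generate the abelian group $G_d$, so $(g^{j^d})_{j\le s}\in H$. Since $H\mathbf y$ is minimal, there is $q\in\Nstar$ with $(D_jq)y=g^{j^d}y$ for all $j\le s$. Finally, $g$ commutes with $T$, and hence with the action of ultrafilters. This gives the formula.
\end{proof}

Every minimal system $X$ has a maximal $\infty$-step pronilfactor $\pi:X\to X_\infty$, which is an inverse limit of nilsystem factors of $X$. We use the linear case of a theorem of Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson. It builds on the work of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} on topological characteristic factors.

\begin{thm}[{\cite[Theorem~A]{GKLMRR}}]\label{structure}
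Let $(X,T)$ be minimal, let $U_1,\dots,U_d\subseteq X$ be nonempty and open, and let $c_1,\dots,c_d$ be distinct integers. The set of $n\in\Z$ such that
\[
\bigcap_iT^{-c_in}(\pi U_i)^\circ\ne\emptyset\quad\text{and}\quad\bigcap_iT^{-c_in}U_i=\emptyset
\]
is not piecewise syndetic. Here ${}^\circ$ denotes the interior.
\end{thm}

\subsection{The Bohr and nil topologies}

The sets $N(y,O)$, with $y$ a point and $O$ an open subset of a nilsystem, form a base of the \emph{nil topology} on $\Z$. Allowing only $1$-step nilsystems, that is, rotations, gives the \emph{Bohr topology}. Both topologies are regular and translation invariant. By (N3), multiplication by $u\in\N$ is an open map for the nil topology: indeed $uN(y,O)$ is the intersection of $u\Z$ with a set of return times for a $u$th root of $\tau$.

Call $C\subseteq\Z$ \emph{uniformly recurrent} if $1_C$ is a minimal point of the shift. If $C$ is uniformly recurrent, then so are $C/u$ and all finite intersections of translates of $C$.

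\begin{lemma}\label{topo}
Let $e$ be a minimal idempotent. The following hold in either topology.
\begin{itemize}
\item[(i)] If $V$ is open, then $V\subseteq eV$. For every $C$ we have $eC\subseteq\overline C$.
\item[(ii)] Every syndetic set is dense in some nonempty open set.
\item[(iii)] If $C$ is uniformly recurrent and $V$ is open, then $C\cap V$ is empty or syndetic. Moreover, $C\subseteq\overline{eC}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first part of (i) holds because $e$ fixes every point of a nilsystem. The second follows by taking $V=\Z\setminus\overline C$. Part (ii) holds because a finite union of nowhere dense sets is nowhere dense.

If $y$ is a point of a distal system, then $(1_C,y)$ is a minimal point \cite[Theorem~9.11]{Fur}. This gives the first part of (iii). If $n\in C$ and $F$ is a closed neighborhood of $n$, then $C\cap F$ is syndetic. Hence $\emptyset\ne e(C\cap F)\subseteq eC\cap F$, which gives the second part.
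\end{proof}

A \emph{box} is a finite intersection of sets $\{n\in\Z:n\alpha\in I\}$, where $\alpha\in\mathbb R/\Z$ and $I$ is an open arc. We count $\Z$ as a box. Boxes form a base of the Bohr topology, and nonempty boxes are syndetic.

\begin{lemma}\label{box}
If $V$ is a box, then $\ba(p)V=(D_sp)V$ for every $p\in\Nstar$ and every composition $\ba$ of $s$.
\end{lemma}

\begin{proof}
It suffices to treat $V=\{n:n\alpha\in I\}$. Let $\theta=p\text{-}\lim_xx\alpha$, and write $x\alpha=\theta+\varepsilon(x)$, with $\varepsilon(x)$ real and tending to $0$ along $p$. The sign of $\varepsilon(x)$ (positive, negative or zero) is constant on a member of $p$. In the expression
\[
\Bigl(t+\sum a_ix_i\Bigr)\alpha=t\alpha+s\theta+\sum a_i\varepsilon(x_i),
\]
the last sum is then small and has that same sign. Membership in $I$ depends only on $t\alpha+s\theta$ and on this sign, and so it does not depend on $\ba$.
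\end{proof}

The next lemma is a variant of \cite[Lemma~A.1]{HLSXXZ}, whose idea goes back to \cite{Hin}.

\begin{lemma}\label{propagate}
Let $V$ be a box, and let $C,C'\subseteq\Z$ satisfy $\bigcap_{\ba\in\cF}\ba(p)C\subseteq(D_sp)C'$ for all $p\in\Nstar$. There is $K$ such that, for all $n\in V$ with $n\ge K$,
\[
V\cap[n/\lambda,\,n/\lambda+K]\subseteq C\quad\Longrightarrow\quad n\in C'.
\]
\end{lemma}

\begin{proof}
Otherwise there is an increasing sequence $n_i\in V\setminus C'$ with $V\cap[n_i/\lambda,n_i/\lambda+i]\subseteq C$. Passing to a subsequence, write $n_i=t+sx_i$ with $0\le t<s$ fixed. Let $p\in\Nstar$ contain $\{x_i:i\in\N\}$. For each integer $\sigma\ge0$, the number $t+\sigma+\ell x_i$ exceeds $n_i/\lambda$ by a nonnegative constant, so it lies in $C\cup(\Z\setminus V)$ for all large $i$. Thus $t\in\ba(p)(C\cup(\Z\setminus V))$ for each $\ba\in\cF$. Also $t\in(D_sp)V=\ba(p)V$, so $t\in\ba(p)C$. The hypothesis gives $t\in(D_sp)C'$, contradicting $n_i\notin C'$.
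\end{proof}

\subsection{Return times and a recursive construction}\label{recursion}

Let $\Lambda$ be the set of links of members of $\cF$, and let $\cR=\{v/u:(u,v)\in\Lambda\}$. Note that $r>1$ and $rQ\in\Z$ for all $r\in\cR$.

\begin{lemma}\label{step}
Let $e$ be a minimal idempotent, let $S\subseteq Q\N$ satisfy $eS\ne\emptyset$, and let $C_r\subseteq\Z$ for $r\in\cR$. Put $C_1=S$, and let $X$ be the orbit closure of $x^*=(1_{eC_r})_{r\in\cR\cup\{1\}}$ in the product of shifts. Take closures in the nil topology or, if all nilsystem factors of $X$ are rotations, in the Bohr topology. Assume that
\begin{equation}\label{stephyp}
\{x\in S:rx\notin\overline{eC_r}\}\ \text{is small for every } r\in\cR.
\end{equation}
Then for every $N\subseteq\Z$ with $eN=\emptyset$ there is $x\in S\setminus N$ such that
\[
e\Bigl(S\cap\bigcap_{r\in\cR}\bigl(C_r-(r-1)x\bigr)\Bigr)\ne\emptyset.
\]
\end{lemma}

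\begin{proof}
Let $r$ range over $\cR\cup\{1\}$. The system $X$ is minimal by (U2). Let $U_r=\{z\in X:z_r(0)=1\}$, so that $N(x^*,U_r)=eC_r$. These sets are clopen, and they are nonempty by \eqref{stephyp}, since $S$ is not small.

The map $\varphi(n)=T^n\pi x^*$ from $\Z$ to $X_\infty$ is continuous for the chosen topology. Hence $\varphi(\overline{eC_r})$ lies in the compact set $\pi U_r$. The boundary $F$ of $\pi U_r$ is closed and nowhere dense, so finitely many translates of $F$ cannot cover $X_\infty$. Therefore the closed set $\varphi^{-1}(F)$ is not syndetic, and it is small by Lemma~\ref{topo}(i), (U1) and (U2).

It follows that for all $x\in S\cap eS$ outside a small set, $\varphi(rx)\in(\pi U_r)^\circ$ for every $r$. Equivalently,
\[
\varphi(x)\in\bigcap_rT^{-(r-1)x}(\pi U_r)^\circ.
\]
Apply Theorem~\ref{structure} with the integers $(r-1)Q$ and $n=x/Q$. After removing another small set of $x$, the open set $\bigcap_rT^{-(r-1)x}U_r$ is nonempty. It then contains a point $T^mx^*$, and $m\in e\bigl(\bigcap_r(C_r-(r-1)x)\bigr)$. Finally, $e(S\cap eS)=eS\ne\emptyset$, so $S\cap eS$ is not covered by $N$ and finitely many small sets.
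\end{proof}

The following scheme is a combinatorial counterpart of the Erd\H{o}s progressions of \cite{KMRR2}. Fix $E\subseteq\Z$ and $P\subseteq Q\N$. Put $E_s^0=E$, and $E_u^0=\Z$ for $1\le u<s$. Given $x_1<x_2<\cdots$ in $Q\N$, define
\begin{gather*}
E_u^{i+1}=E_u^i\cap\bigcap_{v:\,(u,v)\in\Lambda}\bigl(E_v^i-(v-u)x_{i+1}\bigr),\\
S_i=P\cap\bigcap_{u<s}E_u^i/u,\qquad C_r^i=\bigcap_{(u,v)\in\Lambda,\ v/u=r}E_v^i/u.
\end{gather*}
The sets with index $i$ depend only on $x_1,\dots,x_i$. We have $E_s^i=E$ for all $i$, $S_0=P$, and
\begin{equation}\label{Snext}
S_{i+1}=S_i\cap\bigcap_{r\in\cR}\bigl(C_r^i-(r-1)x_{i+1}\bigr).
\end{equation}

\begin{lemma}\label{output}
If $x_{i+1}\in S_i$ for all $i\ge0$, then $B=\{x_i:i\in\N\}$ satisfies $B\subseteq P$ and $\ba(B)\subseteq E$ for every $\ba\in\cF$.
\end{lemma}

\begin{proof}
Let $\ba$ have tail sums $b_j$, and let $i_1<\dots<i_k$. We claim that
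\[
a_jx_{i_j}+\dots+a_kx_{i_k}\in E_{b_j}^{i_j-1}\qquad(1\le j\le k).
\]
For $j=k$ this holds because $x_{i_k}\in S_{i_k-1}$. The other cases follow by downward induction from
\[
E_{b_{j+1}}^{i_{j+1}-1}\subseteq E_{b_{j+1}}^{i_j}\subseteq E_{b_j}^{i_j-1}-a_jx_{i_j}.
\]
The case $j=1$ gives $\ba(B)\subseteq E$.
\end{proof}

\section{Proof of the theorem for one form}\label{sec3}

The case $k=1$ of Theorem~\ref{main1} is the pigeonhole principle. Let $k\ge2$ and $\cF=\{\ba\}$. Assume that $\cF$ is not an Owings family, and take $A_0,A_1$ from Lemma~\ref{rescale}.

\medskip
\noindent\textbf{Outline of the proof.}\enspace
As in \cite{HLSXXZ}, the absence of the configuration gives an identity between ultrafilter translates. We work with the algebra of all sets satisfying that identity. Hindman's argument shows that whether $eC$ is empty, for $C$ in this algebra, does not depend on the minimal idempotent $e$. Lemma~\ref{perturb} shows that the associated minimal systems have no nilsystem factors other than rotations. These two facts verify the hypotheses of Lemma~\ref{step} at each stage of the recursion.

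\subsection{The key identity}

Applying \eqref{H} to both colors gives $(D_sp)A_\gamma=\ba(p)A_{\gamma+1}$. Let $\cA$ be the collection of all $C\subseteq\Z$ for which there is a \emph{partner} $C'\subseteq\Z$ such that
\begin{equation}\label{partner}
(D_sp)C=\ba(p)C'\quad\text{and}\quad(D_sp)C'=\ba(p)C\qquad(p\in\Nstar).
\end{equation}
Then $\cA$ is a translation invariant Boolean algebra. It contains $A_0$, $A_1$ and $\N$, and it contains all boxes by Lemma~\ref{box}. It is closed under $C\mapsto C/u$, by \eqref{rules} and the identity $D_u\ba(p)=\ba(D_up)$.

The proof of the next lemma is modeled on Hindman's argument in \cite{Hin}; compare \cite[Appendix~A]{HLSXXZ}.

\begin{lemma}\label{dichotomy}
If $C\in\cA$ and $eC=\emptyset$ for one minimal idempotent $e$, then $C$ is small.
\end{lemma}

\begin{proof}
Let $F=\Z\setminus C$, with partner $F'$, and put $F_R=\{n:[n,n+R]\cap\Z\subseteq F\}$. By (U1), every $F_R\cap\N$ is infinite. Let $K$ be given by Lemma~\ref{propagate} for the box $\Z$ and the pair $F,F'$. We show that $F_R\cap\N$ has bounded gaps whenever $R\in\N$ and $\lambda(R-K)\ge R+1$.

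If not, there is an increasing sequence $n_i\in F_R$ with $F_R\cap(n_i,n_i+i]=\emptyset$. Put $m_i=\lceil\lambda n_i\rceil$. For $m_i\le n\le m_i+R$ we have $[n/\lambda,n/\lambda+K]\subseteq[n_i,n_i+R]$. Hence $m_i,\dots,m_i+R\in F'$ for large $i$.

Pass to a subsequence with $m_i=t+sx_i$ and $0\le t<s$ fixed, and let $p\in\Nstar$ contain $\{x_i\}$. Then
\[
t,\dots,t+R\in(D_sp)F'=\ba(p)F,
\]
that is, $t\in\ba(p)F_R$. As $k\ge2$, there is $\sigma\ge1$ such that $t+\sigma+\ell x_i\in F_R$ for infinitely many $i$. But $t+\sigma+\ell x_i\in(n_i,n_i+\sigma+s+1]$, a contradiction.

Consequently, for any minimal idempotent $f$ and all large $R$, we have $fF_R\ne\emptyset$. So $fC$ misses arbitrarily long intervals, and it is empty by (U2).
\end{proof}

\begin{lemma}\label{closure}
If $C\in\cA$ and $e$ is a minimal idempotent, then $C\setminus\overline{eC}$ is small, the closure being taken in the Bohr topology.
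\end{lemma}

\begin{proof}
Put $F=C\setminus\overline{eC}$, and suppose that $fF\ne\emptyset$ for a minimal idempotent $f$. Then $fF$ is syndetic, so it is dense in a nonempty open set $V$. Since $fF\subseteq\overline F$, the set $V$ meets $F$, and hence it meets the open complement of $\overline{eC}$. Choose a nonempty box $V'$ with $\overline{V'}\subseteq V\setminus\overline{eC}$. Then
\[
e(C\cap V')\subseteq eC\cap\overline{V'}=\emptyset,
\qquad
f(C\cap V')\supseteq fF\cap V'\ne\emptyset.
\]
As $C\cap V'\in\cA$, this contradicts Lemma~\ref{dichotomy}.
\end{proof}

\subsection{Nilsystem factors}

\begin{lemma}\label{rotation}
Let $C_1,\dots,C_m\in\cA$, let $e$ be a minimal idempotent, and let $X$ be the orbit closure of $x^*=(1_{eC_j})_{j\le m}$. Then every nilsystem factor of $X$ is a rotation.
\end{lemma}

\begin{proof}
By (U3), $e=D_\ell f$ for a minimal idempotent $f$. Put $x'=(D_sf)(1_{C_j'})_{j\le m}$, where $C_j'$ is a partner of $C_j$. Applying \eqref{partner} to $p=f$ and to $p=q+f$, with $q\in\Nstar$, gives
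\begin{align*}
x'&=(D_{a_1}f+\dots+D_{a_{k-1}}f)\,x^*\in X,\\
(D_sq)x'&=(D_{a_1}q+D_{a_1}f+\dots+D_{a_{k-1}}q+D_{a_{k-1}}f+D_{a_k}q)\,x^*.
\end{align*}
Let $Y=G/\Gamma$ be a $d$-step nilsystem factor of $X$, with $d\ge2$. The idempotents $D_uf$ act trivially on $Y$. So $x'$ and $x^*$ have the same image $y\in Y$, and $(D_sq)y=\ba(q)y$ for all $q\in\Nstar$.

By Lemma~\ref{perturb}, $g^\kappa y=y$ for all $g\in G_d$, where $\kappa=s^d-\sum a_i^d>0$. The connected abelian Lie group $G_d$ is divisible, so it fixes $y$. Being central, it fixes the orbit of $y$ pointwise, and hence all of $Y$. By (N2), $Y$ is a $(d-1)$-step nilsystem. Repeating the argument shows that $Y$ is a rotation.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Fix a minimal idempotent $e$. Choose $\gamma$ so that $P=Q\N\cap(A_\gamma/s)$ satisfies $eP\ne\emptyset$. We run the construction of Section~\ref{recursion} with $E=A_\gamma$. All the sets $E_u^i$, $S_i$ and $C_r^i$ then belong to $\cA$.

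Suppose that $x_1,\dots,x_i$ have been chosen and that $eS_i\ne\emptyset$. If $x\in S_i$, then $vx\in E_v^i$ for all $v\le s$, so $rx\in C_r^i$ for all $r\in\cR$. By Lemma~\ref{closure}, condition \eqref{stephyp} holds in the Bohr topology, and Lemma~\ref{rotation} allows us to use this topology. Apply Lemma~\ref{step} with $N=\{x_1,\dots,x_i\}\cup\{n\in\Z:n\le x_i\}$, where $x_0=0$. By \eqref{Snext}, we obtain $x_{i+1}\in S_i$ with $x_{i+1}>x_i$ and $eS_{i+1}\ne\emptyset$.

By Lemma~\ref{output}, the resulting infinite set $B$ satisfies $sB\cup\ba(B)\subseteq A_\gamma$. This contradicts the choice of $A_0$ and $A_1$.
\end{proof}

\section{Proof of the theorem for non-resonant families}\label{sec4}

Let $\cF$ be non-resonant. Assume that it is not an Owings family, and take $A_0,A_1$ from Lemma~\ref{rescale}.

\medskip
\noindent\textbf{Outline of the proof.}\enspace
We first show that, on suitable long intervals, the coloring is constant along a box (Proposition~\ref{local}). Such intervals persist under multiplication by $\lambda$, with the color reversed. We then show that a color which occurs infinitely often in a box occurs there with bounded gaps (Proposition~\ref{gaps}). These conclusions are incompatible.

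\medskip
\noindent\textbf{Comparison with the case of one form.}\enspace
Condition \eqref{H} now says only that \emph{some} member of $\cF$ has the opposite color to the diagonal, so there is no identity such as \eqref{partner}. The proof of Lemma~\ref{dichotomy} breaks down, because different points of an interval may be handled by different forms. We replace it by an argument that starts from a single point and passes through many scales.

\subsection{Local structure of the coloring}

Fix a minimal idempotent $e$, and put
\[
W_\gamma=(D_\ell e)A_\gamma,\qquad W'_\gamma=(D_se)A_\gamma.
\]
These sets are uniformly recurrent, and $\Z=W_0\sqcup W_1=W_0'\sqcup W_1'$.

\begin{lemma}\label{equiv}
For a nil-open set $V$, the following are equivalent, density being understood in the nil topology:
\[
\textup{(i)}\ W_\gamma\text{ is dense in }V;\qquad
\textup{(ii)}\ V\cap W'_\gamma=\emptyset;\qquad
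\textup{(iii)}\ V\subseteq W_\gamma.
\]
\end{lemma}

\begin{proof}
Assume (i), and suppose that $V$ meets $W'_\gamma$. After translating the partition, we may assume $0\in V\cap W'_\gamma$. Put
\[
E=W_\gamma,\qquad P=Q\N\cap\bigl((A_\gamma\cap V)/s\bigr).
\]
Both $A_\gamma$ and $V$ belong to $D_se$, and $Q\N\in e$. Hence $0\in eP$.

We run the construction of Section~\ref{recursion}. Suppose that $x_1,\dots,x_i$ have been chosen and that $eS_i\ne\emptyset$. Each $E_v^i$ is a finite intersection of translates of $W_\gamma$, or is $\Z$. By non-resonance, $C_r^i=E_v^i/u$ for a \emph{single} link $(u,v)$. So $C_r^i$ is uniformly recurrent. This is the only use of non-resonance.

Let $x\in S_i$. If $v<s$, then $rx\in C_r^i$. If $v=s$, then $u(rx)=sx\in V\subseteq\overline E$. Since multiplication by $u$ is open, this gives $rx\in\overline{E/u}=\overline{C_r^i}$. In both cases $rx\in\overline{eC_r^i}$ by Lemma~\ref{topo}(iii). Thus \eqref{stephyp} holds.

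With $x_0=0$, let $N$ be the set of $x$ such that either $x\le x_i$, or $\sigma+\ell x\in W_\gamma\triangle A_\gamma$ for some integer $0\le\sigma\le sx_i$. Since $(D_\ell e)(W_\gamma\triangle A_\gamma)=\emptyset$, we have $eN=\emptyset$ by \eqref{rules}. Lemma~\ref{step} gives $x_{i+1}\in S_i\setminus N$ with $eS_{i+1}\ne\emptyset$.

By Lemma~\ref{output}, the resulting set $B$ has $sB\subseteq A_\gamma$ and $\ba(B)\subseteq W_\gamma$ for all $\ba\in\cF$. The choice of the sets $N$ ensures that $\ba(B)\subseteq A_\gamma$. This contradiction proves (ii).

Assume (ii), and suppose that $V$ meets $W_{\gamma+1}$. By Lemma~\ref{topo}, $V\cap W_{\gamma+1}$ is syndetic, so it is dense in a nonempty open set $V'$, which we may take inside $V$. By the implication just proved, $V'$ misses $W'_{\gamma+1}$. It also misses $W'_\gamma$, which is impossible. So (iii) holds. Clearly (iii) implies (i).
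\end{proof}

\begin{lemma}\label{descent}
Let $Y=G/\Gamma$ be a minimal $d$-step nilsystem with $d\ge2$, and let $y\in Y$. The largest open set $O\subseteq Y$ with $N(y,O)\subseteq W_\gamma$ is invariant under $G_d$.
\end{lemma}

\begin{proof}
For $\ba\in\cF$ put $\kappa(\ba)=s^d-\sum a_i^d>0$. For $g\in G_d$ put
\[
O_g=\bigcap_{\ba\in\cF}g^{\kappa(\ba)}O.
\]
We first show that $O_g\subseteq O$. Take $q$ from Lemma~\ref{perturb}, and let $p=q+e$.

Let $t\in\Z$ satisfy $T^tg^{s^d}y\in O_g$, and let $\ba\in\cF$. Then $T^t\ba(q)y\in O$. Write $\ba(p)=q'+D_\ell e$, where
\[
q'=D_{a_1}q+D_{a_1}e+\dots+D_{a_{k-1}}q+D_{a_{k-1}}e+D_{a_k}q.
\]
Idempotents act trivially on $Y$, so $q'y=\ba(q)y$. As $O$ is open,
\[
t\in q'N(y,O)\subseteq q'W_\gamma=\ba(p)A_\gamma.
\]
This holds for every $\ba\in\cF$, so \eqref{H} gives $t\notin(D_sp)A_\gamma=(D_sq)W'_\gamma$.

We have shown that the orbit of the point $(D_sq)(1_{W'_\gamma},y)$ avoids the open set $\{z:z(0)=1\}\times O_g$. The point $(1_{W'_\gamma},y)$ is fixed by $D_se$, so it is minimal, and its orbit avoids that set too. Hence $N(y,O_g)\cap W'_\gamma=\emptyset$. By Lemma~\ref{equiv}, $N(y,O_g)\subseteq W_\gamma$, and so $O_g\subseteq O$.

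Now let $z\in O$, and let $g(\theta)$ be a one-parameter subgroup of $G_d$. Suppose that $g(\theta)z\notin O$ for some $\theta>0$, and take the least such $\theta$. For small $\eta>0$, all the points $g(\theta-\kappa(\ba)\eta)z$ lie in $O$. Thus $g(\theta)z\in O_{g(\eta)}\subseteq O$, a contradiction. The lemma follows, since $G_d$ is the union of its one-parameter subgroups.
\end{proof}

\begin{prop}\label{local}
Let $f$ be a minimal idempotent and let $V$ be a box with $f(V\cap A_\gamma)\ne\emptyset$. There is a nonempty box $V'\subseteq V$ with $f(V'\cap A_{\gamma+1})=\emptyset$.
\end{prop}

\begin{proof}
By (U3) we may choose $e$ above so that $D_\ell e=f$. The syndetic set $f(V\cap A_\gamma)$ lies in $W_\gamma\cap\overline V$, and $\overline V\setminus V$ is nowhere dense. By Lemma~\ref{topo}(ii), $W_\gamma$ meets $V$.

By Lemma~\ref{topo}, $W_\gamma$ is then dense in a nonempty nil-open subset of $V$, and by Lemma~\ref{equiv} it contains this subset. Thus $V\cap W_\gamma$ contains a nonempty set $N(y,O)$ coming from a minimal nilsystem. Applying Lemma~\ref{descent} and (N2) repeatedly, we enlarge $N(y,O)$ to a Bohr-open subset of $W_\gamma$. This subset meets $V$, so there is a nonempty box $V'\subseteq V\cap W_\gamma$.

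Finally, $f(V'\cap A_{\gamma+1})\subseteq\overline{V'}\cap W_{\gamma+1}\subseteq\overline{V'}\setminus V'$. So $f(V'\cap A_{\gamma+1})$ is not syndetic, and hence it is empty.
\end{proof}

\subsection{Persistence under dilation}

By \eqref{H}, Lemma~\ref{propagate} applies to $C=A_\gamma$ and $C'=A_{\gamma+1}$.

\begin{lemma}\label{persist}
For every box $V$ and every $h\in\N$ there is $R_0\in\N$ with the following property. Let $I\subseteq[R_0,\infty)$ be a bounded real interval of length at least $R_0$, and suppose that $V\cap A_\gamma$ meets every closed subinterval of $I$ of length $h$. Then $V\cap A_{\gamma+j}$ meets $\lambda^jI$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $I_1,I_2,\dots$, with the same $\gamma$, whose lengths and left endpoints tend to infinity. We may assume that their mutual distances exceed $2$. Put $F=\Z\cap\bigcup_iI_i$. By (U1), there is a minimal idempotent $f$ with $fF=\Z$. Then $f(V\cap A_\gamma)\ne\emptyset$, since $V\cap A_\gamma$ meets every block of $h+1$ consecutive integers in $F$. Let $V'$ be given by Proposition~\ref{local}.

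Choose $K$ as in Lemma~\ref{propagate}, for $V'$ and both colors. Choose $R\in\N$ so that $\lambda(R-K)\ge R$ and $V'$ meets every real interval of length $R$. Since $f\bigl(F\setminus(V'\cap A_{\gamma+1})\bigr)=\Z$, some $I_i$ contains an interval $[n,n+R]$ with $n\ge K$ and $V'\cap[n,n+R]\subseteq A_\gamma$. By Lemma~\ref{propagate} and induction,
\[
V'\cap[\lambda^jn,\lambda^jn+R]\subseteq A_{\gamma+j}\qquad(j\ge0).
\]
The set on the left is a nonempty subset of $V\cap\lambda^jI_i$. So $I_i$ is not a counterexample.
\end{proof}

\subsection{Trees of predecessors}

Fix a nonempty box $V$. A \emph{word} is a finite, possibly empty, sequence $\bu=(u_1,\dots,u_j)$ of positive integers, called its letters. Its length is $|\bu|=j$. For $n\in V\cap\N$, put
\[
n_0=n,\qquad n_i=\lfloor n_{i-1}/\lambda\rfloor+u_i,\qquad n\cdot\bu=n_j.
\]
Call $\bu$ \emph{legal at $n$} if $n_0,\dots,n_j$ all lie in $V$ and alternate in color. Put $\delta(\bu)=\sum_iu_i\lambda^i$. Since $\sum_{i\ge0}\lambda^{-i}\le s$, we have
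\begin{equation}\label{position}
n\cdot\bu\ge\lambda^{-|\bu|}n,\qquad
0\le\lambda^{-|\bu|}\bigl(n+\delta(\bu)\bigr)-n\cdot\bu\le s.
\end{equation}

Let $\xi(n)$ be the set of words legal at $n$. It is a point of the space of all sets of words, which is compact and metrizable in the product topology. For a point $\xi$ of this space and $\bu\in\xi$, put $\xi\cdot\bu=\{\bv:\bu\bv\in\xi\}$. This is continuous in $\xi$ on the clopen set $\{\xi:\bu\in\xi\}$. If $\bu$ is legal at $n$, then $\xi(n)\cdot\bu=\xi(n\cdot\bu)$.

Call a subset of this space \emph{invariant} if, together with $\xi$, it contains $\xi\cdot\bu$ for all $\bu\in\xi$. Let $\Sigma$ be the set of limit points of $\xi(n)$ as $n\to\infty$ in $V$. It is compact and invariant, and each of its elements is closed under taking initial segments of words. We identify a letter with the corresponding one-letter word.

\begin{lemma}\label{scale}
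For each $\xi\in\Sigma$ there are a clopen neighborhood $\cU$ of $\xi$ and $N\in\N$ such that
\begin{equation}\label{match}
\xi\text{ contains a letter in }[n/s,n]\text{ whenever }n\in V,\ n\ge N,\ \xi(n)\in\cU.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is an increasing sequence $n_i\in V$ such that $\xi(n_i)\to\xi$ and $\xi$ contains no letter in any $[n_i/s,n_i]$. We may assume $n_i=t+sx_i\in A_\gamma$, with $\gamma$ and $0\le t<s$ fixed and all $x_i\ge1$. Let $p\in\Nstar$ contain $\{x_i\}$.

By \eqref{H} and Lemma~\ref{box}, there is $\ba\in\cF$ with $t\in\ba(p)(V\cap A_{\gamma+1})$. So there are $y_1<\dots<y_{k-1}$ among the $x_i$ such that, with $\sigma=a_1y_1+\dots+a_{k-1}y_{k-1}$,
\[
t+\sigma+\ell x_i\in V\cap A_{\gamma+1}\quad\text{for infinitely many }i.
\]
This number equals $\lfloor n_i/\lambda\rfloor+u$, where $u=\sigma+t-\lfloor t/\lambda\rfloor$ does not depend on $i$. Hence $u\in\xi$. However,
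\[
y_{k-1}+t/s\le u\le t+sy_{k-1},
\]
and $t+sy_{k-1}$ is one of the $n_i$. This is a contradiction.
\end{proof}

The next lemma uses letters of many different sizes to reach, approximately, every position in a long interval.

\begin{lemma}\label{greedy}
Let $\cM$ be a minimal nonempty closed invariant subset of $\Sigma$. There is $h_0\in\N$ such that, for all $R\in\N$ and $\xi\in\cM$, there are words $\bu_0,\dots,\bu_R\in\xi$ of a common length $J$ with
\[
|\lambda^{-J}\delta(\bu_\rho)-\rho|\le h_0\qquad(\rho=0,1,\dots,R).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a uniform open set.} For fixed $\cU$ and $N$, condition \eqref{match} is closed in $\xi$, and there are only countably many clopen sets $\cU$. By Lemma~\ref{scale} and the Baire category theorem, after shrinking $\cU$, we obtain $N$ and a clopen set $\cU$ meeting $\cM$ such that \eqref{match} holds for all $\xi\in\cM\cap\cU$.

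Let $\xi\in\cM$. The closure of $\{\xi\cdot\bu:\bu\in\xi,\ |\bu|\ge1\}$ is invariant, and it is nonempty by Lemma~\ref{scale}. So it equals $\cM$ and meets $\cU$. By compactness, there is $m\in\N$ such that every $\xi\in\cM$ contains a nonempty word $\bu$, of length at most $m$ and with letters at most $m$, for which $\xi\cdot\bu\in\cU$. Call such a word \emph{short}.

\smallskip
\emph{Step 2: letters at many scales.} Put $\eta=\lambda^{-m}/s$. We claim that for each $M\ge1$ there are arbitrarily large $H$ such that
\begin{equation}\label{many}
\text{every }\xi\in\cM\cap\cU\text{ contains a letter in }[\eta z,z]\text{, for every real }z\in[H/M,H].
\end{equation}
Choose $L$ with $\lambda^L\ge2M$. Starting from a point $\xi_0\in\cM\cap\cU$, follow $L$ short words in succession. Let $n_0\in V$ be large, with $\xi(n_0)$ close to $\xi_0$. The same words are then legal from $n_0$, and they lead to integers $n_1,\dots,n_L\ge N$ in $V$, with $\xi(n_i)\in\cU$ for all $i\ge0$. By \eqref{position}, $n_{i+1}\ge\lambda^{-m}n_i$, and $n_L\le n_0/M$ if $n_0$ is large.

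Take $H=n_0$. For $z\in[H/M,H]$, the first $n_i$ not exceeding $z$ is at least $\lambda^{-m}z$. So \eqref{match} gives \eqref{many}.

\smallskip
\emph{Step 3: a greedy choice.} Given $R$, choose $\nu\in\N$ with $(1-\eta)^\nu R\le1$, and put $M=R\lambda^{\nu(m+1)+1}$. Take $H$ as in \eqref{many}, so large that the integer $J$ defined by $R\lambda^J\le H<R\lambda^{J+1}$ is at least $\nu(m+1)$.

Fix $\xi\in\cM$ and $\rho\in\{0,\dots,R\}$. We build a word $\bu\in\xi$, starting from the empty word, and keep track of the remainder $\Delta=\rho\lambda^J-\delta(\bu)$. The remainder never increases. Perform the following operation $\nu$ times.
\begin{itemize}
\item[(a)] Append a short word, so that $\xi\cdot\bu\in\cU$.
\item[(b)] If now $\Delta>\lambda^J$, put $z=\Delta\lambda^{-|\bu|-1}$ and append a letter in $[\eta z,z]$.
\end{itemize}
In (b) we have $|\bu|+1\le\nu(m+1)$, so $z\in[H/M,H]$, and the letter exists by \eqref{many}. It replaces $\Delta$ by a number in $[0,(1-\eta)\Delta]$. Hence $\Delta\le\lambda^J$ after $\nu$ operations.

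Now append letters at most $m$ until the length is $J$. This is possible by taking first letters of short words. The remainder is nonnegative at the start and after each use of (b), and all other letters are at most $m$. So the final remainder is at least $-m\sum_{i\le J}\lambda^i\ge-ms\lambda^J$. The lemma follows with $h_0=ms$.
\end{proof}

\begin{prop}\label{gaps}
For every box $V$ and every $\gamma$, the set $V\cap A_\gamma\cap\N$ is finite or has bounded gaps.
\end{prop}

\begin{proof}
Otherwise there is an increasing sequence $n_i\in V\cap A_\gamma$ with $V\cap A_\gamma\cap(n_i,n_i+i]=\emptyset$. We may assume that $\xi(n_i)\to\xi_0\in\Sigma$. The closure of $\{\xi_0\cdot\bv:\bv\in\xi_0\}$ is invariant, so it contains a minimal nonempty closed invariant set $\cM$.

Take $h_0$ from Lemma~\ref{greedy}. Take $R_0$ from Lemma~\ref{persist} with $h=2(h_0+s)+1$, and put $R=R_0+1$. Let $\bu_0,\dots,\bu_R$, of length $J$, be given by Lemma~\ref{greedy} for some point of $\cM$. Containing these words is an open condition. So there is a word $\bv$ such that all the words $\bv\bu_\rho$ belong to $\xi_0$, and they are legal at $n_i$ for all large $i$.

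Put $j=|\bv|+J$ and $z_i=\lambda^{-J}(n_i\cdot\bv)$. The number $n_i\cdot\bv\bu_\rho$ lies in $V\cap A_{\gamma+j}$. By \eqref{position}, it is within $h_0+s$ of $z_i+\rho$. Thus, for large $i$, Lemma~\ref{persist} applies to $I=[z_i+1,z_i+R]$ and the color $\gamma+j$. It shows that $V\cap A_\gamma$ meets $\lambda^jI$.

By \eqref{position}, $n_i\le\lambda^jz_i\le n_i+\delta(\bv)$. Hence
\[
\lambda^jI\subseteq\bigl(n_i,\ n_i+\delta(\bv)+\lambda^jR\bigr].
\]
The length of this interval does not depend on $i$, which contradicts the choice of $n_i$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take a minimal idempotent $f$ and a color $\gamma$ with $fA_\gamma\ne\emptyset$. By Proposition~\ref{local}, there is a nonempty box $V$ with $f(V\cap A_{\gamma+1})=\emptyset$. So $V\cap A_{\gamma+1}$ misses arbitrarily long intervals of $\N$. By Proposition~\ref{gaps}, it has only finitely many positive elements. All large elements of $V$ therefore lie in $A_\gamma$. But then Lemma~\ref{propagate} puts all large elements of $V$ in $A_{\gamma+1}$, a contradiction.
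\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The set in question is $\cF[B]$, where $\cF$ consists of all proper compositions of $m+\ell$ with last entry $\ell$. All tail sums lie in $[\ell,\ell+m]$. Two distinct links with the same ratio have the form $(iu,iv)$ and $(ju,jv)$, with $i<j$ and $u<v$. If such links existed, we would have
\[
m\ge jv-iu\ge(i+1)(u+1)-iu=i+u+1\ge1+2\sqrt{iu}\ge1+2\sqrt\ell.
\]
So $\cF$ is non-resonant, and Theorem~\ref{main2} applies.
\end{proof}

\section{Counterexamples}\label{sec5}

The first two constructions are the logarithmic colorings of \cite{Hin} and \cite[Section~5]{HLSXXZ}, applied to longer forms. The third combines a logarithmic coloring with a binary digit count.

\subsection{The three-color obstruction}

\begin{prop}\label{three}
For every proper composition $\ba$ of $s$ there is a $3$-coloring of $\N$ for which no set $sB\cup\ba(B)$ with $B$ infinite is monochromatic.
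\end{prop}

\begin{proof}
Put $\lambda=s/a_k$, and color $n$ by $\lfloor\frac32\log_\lambda n\rfloor$ modulo $3$. Fix $x_1<\dots<x_{k-1}$ in $B$ and let $x_k\to\infty$ in $B$. The ratio $sx_k/\sum a_ix_i$ tends to $\lambda$, so the two integer parts eventually differ by $1$ or $2$.
\end{proof}

\subsection{Different last coefficients}

\begin{prop}\label{last}
If proper compositions $\ba$ and $\ba'$ have different last entries, there is a $2$-coloring of $\N$ for which no set $\ba(B)\cup\ba'(B)$ with $B$ infinite is monochromatic.
\end{prop}

\begin{proof}
Let the last entries be $\ell<\ell'$, and put $\mu=\ell'/\ell$. Color each positive real $x$ by the parity of $\lfloor\log_\mu x\rfloor$, and suppose that $\ba(B)\cup\ba'(B)$ is monochromatic.

We can choose $\sigma_1<\sigma'/\mu<\sigma_2$ such that, for all large $z\in B$, the numbers $\sigma_1+\ell z$ and $\sigma_2+\ell z$ lie in $\ba(B)$ and $\sigma'+\ell'z$ lies in $\ba'(B)$. The three numbers
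\[
\sigma_1+\ell z<\sigma'/\mu+\ell z<\sigma_2+\ell z
\]
then alternate in color. So an interval of length $\sigma_2-\sigma_1$ near $\ell z$ contains two powers of $\mu$. This is impossible for large $z$.
\end{proof}

\subsection{The resonant obstruction}

For $n\ge0$, let $f(n)$ be the number of maximal blocks of $1$s in the binary expansion of $n$. Then $f(2n)=f(n)$, and
\[
f(2^Nh+n)=f(h)+f(n)\qquad(0\le n<2^{N-1}).
\]
For $v\in\N$, the value $\psi(v)=f(2^N-v)$ is the same for all large $N$, and $\psi(4v)=\psi(v)$. If $h$ is odd and $N$ is large in terms of $v$, then
\begin{equation}\label{borrow}
f(2^Nh-v)=f(h-1)+\psi(v).
\end{equation}
Below, $x\ll y\ll z$ means that $x$ is sufficiently large, $y$ is sufficiently large in terms of $x$, and $z$ is sufficiently large in terms of both.

\begin{lemma}\label{digits}
Every infinite subset of $\N$ has an infinite subset $B$ such that $f$ has constant parity on $B$, and $f(2x+y+z)\equiv f(4z)\pmod2$ for all $x<y<z$ in $B$.
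\end{lemma}

\begin{proof}
Pass to a sequence on which $f$ has constant parity and which converges to a $2$-adic integer $\omega$. By further thinning, it suffices to prove the congruence for $x\ll y\ll z$.

Suppose first that $\omega$ is not a negative integer, so that it has infinitely many zero digits. Adding $u\in\N$ to $\omega$ changes only finitely many digits. Therefore $f(n+u)-f(n)$ takes a constant value $\varphi(\omega,u)$ for all $n\in\N$ that are $2$-adically close to $\omega$. The same applies to $2\omega$, and $\varphi(2\omega,2u)=\varphi(\omega,u)$. For $x\ll y\ll z$ we obtain
\[
f(2x+y+z)=f(y+z)+\varphi(2\omega,2x)=f(z)+\varphi(\omega,y)+\varphi(\omega,x).
\]
It remains to thin the sequence so that $\varphi(\omega,\cdot)$ has constant parity on it.

Suppose next that $\omega=-v$ with $v\in\N$. Write $x=2^{N_x}h_x-v$ with $h_x$ odd, so that $N_x\to\infty$. Thin the sequence so that $f(h_x)$ has constant parity. For $x\ll y\ll z$, \eqref{borrow} gives
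\[
f(2x+y+z)=f(h_z)+f(h_y)+f(2^{N_x+1}h_x-4v)=f(h_z)+f(h_y)+f(x).
\]
This is congruent to $f(x)$, and hence to $f(z)=f(4z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
By Proposition~\ref{last}, we may assume that $\ba$ is $(3,1)$, $(1,1,1,1)$ or $(1,2,1)$. Put $\beta=3$ in the first two cases and $\beta=7/3$ in the third. Color $n$ by the parity of
\[
f(n)+\lfloor\log_4(n/\beta)\rfloor.
\]
Suppose that $\cF[B]$ is monochromatic for $\cF=\{(2,1,1),\ba\}$ and some infinite $B$. We may assume that $B$ satisfies the conclusion of Lemma~\ref{digits}.

Fix $x<y$ in $B$. For each $z>y$ in $B$, the numbers $2x+y+z$ and $4z$ have the same color and the same parity of $f$. So the interval $(z,z+2x+y]$ contains a number $\beta4^j$. After thinning $B$, there is a fixed $v>0$ such that all elements of $B$ have the form
\[
z_j=\beta4^j-v,
\]
with $j$ of constant parity.

For $x_1\ll\dots\ll x_k=z_j$ in $B$, both $\sum a_ix_i$ and $4x_k$ lie in $[\beta4^j,\beta4^{j+1})$. We shall reach a contradiction by showing that $f(\sum a_ix_i)$ has the opposite parity to the values of $f$ on $B$.

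If $\beta=3$, then $v\in\N$, and \eqref{borrow} gives $f(z_j)=f(2)+\psi(v)=1+\psi(v)$ for large $j$. For $\ba=(3,1)$ we get
\[
f(3x_1+x_2)=f(3)+f(8)+\psi(4v)=2+\psi(v).
\]
For $\ba=(1,1,1,1)$ we get
\[
f(x_1+x_2+x_3+x_4)=3f(3)+f(2)+\psi(4v)=4+\psi(v).
\]
Both have the required parity.

Let $\beta=7/3$ and $\ba=(1,2,1)$. The number $(7\cdot4^j-1)/3$ has binary expansion $10(01)^j$, and $z_j$ is obtained from it by subtracting a fixed nonnegative integer. So $f(z_j)=f(z_{j-1})+1$ for large $j$. We have
\[
z_i+2z_j+z_{j+d}=4^j\cdot\frac{7\cdot4^d+14}{3}+4z_{i-1}.
\]
For $d\ge3$, the fraction has binary expansion $10(01)^{d-3}011010$, which has $d$ blocks of $1$s. Hence, for $z_i\ll z_j\ll z_{j+d}$ in $B$,
\[
f(z_i+2z_j+z_{j+d})=d+f(z_i)-1.
\]
Since $d$ is even, this also has the required parity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Sufficiency follows from Theorems~\ref{main1} and~\ref{main2}. Conversely, the members of an Owings family have a common last entry by Proposition~\ref{last}. For $s\le4$, the only two distinct links with equal ratios are $(1,2)$ and $(2,4)$. If both occur, then $s=4$ and the last entry is $1$. The only such composition with the link $(2,4)$ is $(2,1,1)$. By Theorem~\ref{main3}, an Owings family containing it has no other member.
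\end{proof}

\begin{thebibliography}{99}

\bibitem{Fur} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{GHSWY} E. Glasner, W. Huang, S. Shao, B. Weiss and X. Ye, \emph{Topological characteristic factors and nilsystems}, J. Eur. Math. Soc. \textbf{27} (2025), 279--331.

\bibitem{GKLMRR} D. Glasscock, A. Koutsogiannis, A. N. Le, J. Moreira, F. K. Richter and D. Robertson, \emph{A structure theorem for polynomial return-time sets in minimal systems}, arXiv:2511.02080.

\bibitem{Her} F. Hern\'andez, \emph{Infinite linear patterns in sets of positive density}, arXiv:2505.15458.

\bibitem{Hin} N. Hindman, \emph{Partitions and sums of integers with repetition}, J. Combin. Theory Ser. A \textbf{27} (1979), 19--32.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech compactification}, 2nd ed., De Gruyter, 2012.

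\bibitem{HK} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{HLSXXZ} W. Huang, Z. Lian, S. Shao, R. Xiao, L. Xu and S. Zhang, \emph{An affirmative answer to Owings's sumset question}, arXiv:2607.17333.

\bibitem{Kou} I. Kousek, \emph{Asymmetric infinite sumsets in large sets of integers}, preprint, 2025.

\bibitem{KR} I. Kousek and T. Radi\'c, \emph{Infinite unrestricted sumsets of the form $B+B$ in sets with large density}, Bull. Lond. Math. Soc. \textbf{57} (2025).

\bibitem{KMRR1} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{A proof of Erd\H{o}s's $B+B+t$ conjecture}, Commun. Amer. Math. Soc. \textbf{4} (2024), 480--494.

\bibitem{KMRR2} B. Kra, J. Moreira, F. K. Richter and D. Robertson, \emph{The density finite sums theorem}, arXiv:2504.06424.

\bibitem{Lei} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 201--213.

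\bibitem{LS} S. Li and Y. Su, \emph{Solutions to several problems on infinite sumset configurations}, arXiv:2610.39637.

\bibitem{Ow} J. C. Owings, \emph{Problem E2494}, Amer. Math. Monthly \textbf{81} (1974), 902.

\end{thebibliography}

\end{document}
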